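\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\begin{frontmatter}

\title{Degrees of prolongation varieties of polynomial differential systems. Failure of quasi-polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the degrees of all prolongation varieties for a class of quadratic differential systems attached to matrix pencils. In particular, we obtain a homogeneous quadratic system in four unknowns whose prolongation variety of order $h$ has degree $4h^2-\frac23h^{3/2}+O(h)$. This gives a negative answer to Pogudin's question whether such degrees are always quasi-polynomial in the order. We also show that the degrees can count the solutions of an arbitrary Diophantine system in Skolem form. As a consequence, their quasi-polynomiality is undecidable, even for homogeneous quadratic systems with integer coefficients in a fixed number of unknowns.
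\end{abstract}

\end{frontmatter}

\section{Introduction}

Dimension and degree are the two basic numerical invariants of an embedded algebraic variety. A prime differential ideal determines a whole sequence of varieties: the $h$th one is defined by the elements of the ideal of order at most $h$. By a theorem of \citet{Ko64}, the dimension of this variety is a polynomial in $h$ for all large $h$. Much less is known about its degree, although degrees of such varieties govern the cost of differential elimination and enter the known bounds for the number of solutions of a differential system (see \citealp{HP00,Bi17}).

The problem is nontrivial already for a polynomial dynamical system $x'=f(x)$ in $n$ unknowns. Here all the varieties, called prolongation varieties, are isomorphic to $\A^n$, but their degrees $d(h)$ vary. \citet[Sect.~2, Question~7]{Po25} asked whether $d(h)$ is always a quasi-polynomial. For the system $x_1'=x_2^2$, $x_2'=x_1^2$ he conjectured that $d(h)=(h+1)^2-2$ if $h\equiv2\pmod 3$ and $d(h)=(h+1)^2$ otherwise. This formula was recently proved by \citet{Pu26}, who also restates the general question. \citet{La26} showed that, under primality and smoothness assumptions, one prolongation of a differential algebraic system at most squares the degree.

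In this paper we answer Pogudin's question in the negative. Our main result (Theorem~\ref{main}) states that for the system
\begin{equation}\label{four}
u'=-u^2,\qquad v'=-uv,\qquad x_1'=(v-u)x_1+ux_2,\qquad x_2'=v(x_1+x_2)
\end{equation}
one has
\[
d(h)=4h^2+3h+1-\sum_{k\ge2}\max(0,\,h+1-k^2).
\]
This sequence is not eventually quasi-polynomial, and it satisfies no linear recurrence with polynomial coefficients. We deduce the result from a general degree formula (Theorem~\ref{formula}). The same formula shows that degree sequences of quadratic systems can count solutions of Diophantine equations (Theorem~\ref{dioph}). It follows that no algorithm recognizes the systems for which the question has a positive answer (Corollary~\ref{undec}).

The reason behind these results is that the $h$th derivative of $t^\lambda$ vanishes exactly when $\lambda\in\{0,\dots,h-1\}$. If a system has several exponents $\lambda$ depending on parameters, then the degree drops at the parameter values where sufficiently many of them are non-negative integers simultaneously. The use of the equation $tx'=\lambda x$ to detect integers is a classical device in undecidability proofs for differential equations; see \citet{DL84}. As in \citep{Pu26}, we obtain the degree by subtracting contributions at infinity from a B\'ezout number. As in \citep{La26}, we use van der Waerden's decomposition of a degree into multidegrees. The effect of common roots of coefficients on the number of solutions of a polynomial system was studied in general by \citet{PS08}, although we do not need their theorem.

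\section{Preliminaries}

This section fixes the notation and collects the standard facts needed below.

All varieties are complex. We write $\N=\{0,1,2,\dots\}$, $a_+=\max(a,0)$, and $(\lambda)_i=\lambda(\lambda-1)\cdots(\lambda-i+1)$, with $(\lambda)_0=1$. The last notation is also applied to square matrices. A property holds for a \emph{general} choice of parameters if it holds on a nonempty Zariski open set of them.

\begin{center}PROLONGATION VARIETIES AND THEIR DEGREES\end{center}

Let $f_1,\dots,f_n\in\C[x_1,\dots,x_n]$ and $D=\sum_i f_i\,\partial/\partial x_i$. Let $\mathfrak p$ be the differential ideal generated by $x_1'-f_1,\dots,x_n'-f_n$. It is the kernel of the substitution $x^{(i)}\mapsto D^ix$, so it is prime.

\begin{definition}
The prolongation variety $\mathcal X_h\subseteq\A^{n(h+1)}$ of the system $x'=f(x)$ is the zero set of $\mathfrak p\cap\C[x,x',\dots,x^{(h)}]$, that is, the image of the map $x\mapsto(x,Dx,\dots,D^hx)$. We call $d(h)=\deg\mathcal X_h$ the degree sequence of the system.
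\end{definition}

(In \citep{Pu26} this variety has index $h-1$.) The degree sequence does not change if $f$ is multiplied by a nonzero constant, or if a new unknown $x_{n+1}$ with $x_{n+1}'=0$ is adjoined.

A sequence is \emph{eventually quasi-polynomial} if, for large $h$, it is given by a polynomial on each residue class modulo some positive integer. A sequence $\kappa$ is \emph{P-recursive} if $\sum_{i=0}^{\rho}p_i(h)\kappa(h+i)=0$ for all large $h$, where the $p_i$ are polynomials and $p_\rho\ne0$. The P-recursive sequences form a vector space that is closed under shifts and contains all eventually quasi-polynomial sequences \citep[Sect.~6.4]{St99}.

\begin{lemma}\label{gaps}
Suppose that $d(h)-2d(h-1)+d(h-2)=q(h)-\kappa(h)$ for large $h$, where $q$ is a polynomial and the support of $\kappa$ is an infinite set of perfect squares. Then $d$ is not P-recursive.
\end{lemma}

\begin{proof}
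Otherwise $\kappa$ satisfies a recurrence as above. Beyond the roots of $p_\rho$, any $\rho$ consecutive zeros of $\kappa$ force all later terms to vanish. But $\kappa$ has arbitrarily long runs of zeros and infinite support.
\end{proof}

\begin{center}MULTIDEGREES AND NORMS\end{center}

We use Bertini's theorem in the following form. On a smooth variety, the intersection of general members of base point free linear systems is smooth of the expected codimension, or empty. It meets any fixed subvariety in the expected codimension, or not at all.

Let $Z\subseteq\PP^{N_1}\times\dots\times\PP^{N_b}$ be an irreducible closed subvariety, and let $q\in\N^b$ satisfy $\sum q_i=\dim Z$. The \emph{multidegree} $\deg_qZ$ is the number of points of $Z$ that lie on $q_i$ general hyperplanes of the $i$th factor for every $i$. The next statement goes back to \citet{vdW78}.

\begin{lemma}\label{multi}
The subvariety of $\PP^{N_1+\dots+N_b+b-1}$ defined by the multihomogeneous prime ideal of $Z$ has degree $\sum_q\deg_qZ$.
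\end{lemma}

\begin{proof}
When all $n_i$ are large, the multigraded Hilbert function of $Z$ is a polynomial with leading form $\sum_q\deg_qZ\prod_i n_i^{q_i}/q_i!$. The function is nondecreasing in each $n_i$, since the coordinate ring is a domain. So tuples with a small entry do not affect the leading term of its sum over $n_1+\dots+n_b=N$. That term is $(\sum_q\deg_qZ)N^e/e!$, where $e=\dim Z+b-1$.
\end{proof}

For a nonzero Puiseux series in $1/u$, we denote by $\deg_u$ the largest exponent of $u$ occurring in it.

\begin{lemma}\label{norm}
Let $\delta_l\in\C[u,v_l]$ be monic in $v_l$ $(1\le l\le s)$ and let $g\in\C[u,v_1,\dots,v_s]$. Let $\alpha=(\alpha_1,\dots,\alpha_s)$ run over the tuples of Puiseux series in $1/u$ with $\delta_l(u,\alpha_l)=0$, counted with multiplicity. If all $g(u,\alpha)$ are nonzero, then
\[
\dim_\C\C[u,v_1,\dots,v_s]/(\delta_1,\dots,\delta_s,g)=\sum_\alpha\deg_ug(u,\alpha).
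\]
\end{lemma}

\begin{proof}
The quotient by the $\delta_l$ alone is a free $\C[u]$-module of finite rank. Multiplication by $g$ on it has determinant $\prod_\alpha g(u,\alpha)$. The dimension of the cokernel is the degree of this determinant.
\end{proof}

\section{Matrix pencils. Degeneracy loci}

Let $M(y)=A+yB$ be a pencil of complex $r\times r$ matrices, and let $\chi(y,\lambda)=\det(M(y)-\lambda I)$.

\begin{definition}
A pair $(y_0,j)\in\C\times\N$ is called {\bf special} if $\chi(y_0,j)=0$. The pencil is {\bf admissible} if $B$ is invertible and both partial derivatives of $\chi$ are nonzero at every special pair. It is {\bf separated} if distinct special pairs have distinct first coordinates.
\end{definition}

In the rest of this section $M$ is admissible and $h\ge1$. Then every $j\in\N$ belongs to exactly $r$ special pairs. Set
\[
P_i(u,v)=\prod_{k=0}^{i-1}(uA+vB-kuI)=u^i\,(M(v/u))_i .
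\]
The entries of $P_i$ are forms of degree $i$. Let $W_h$ be the complex vector space spanned by the rows of $P_0=I,P_1,\dots,P_h$. We need the loci in the $(u,v)$-plane where $r$ or $r+1$ general elements of $W_h$ have rank less than $r$.

Any $r$ elements of $W_h$ are the rows of a matrix $\sum_{i=0}^hC_iP_i$ with constant matrices $C_i$. Let $\delta(u,v)$ be its determinant, and put $t=1/u$.

\begin{lemma}\label{curve}
Let $C_0,\dots,C_h$ be general.

{\em (i)} Up to a constant factor, $\delta$ is monic of degree $rh$ in $v$. Its roots have the form $v=u\,y(t)$, where $y(t)$ is a Puiseux series without negative exponents and $(y(0),j)$ is special for some $j<h$.

{\em (ii)} If $M$ is separated, the roots correspond bijectively to the special pairs $(y_0,j)$ with $j<h$, and
\[
y(t)=y_0+\gamma t^{h-j}+O(t^{h-j+1}),\qquad\gamma\ne0 .
\]
Here $\gamma$ is a rational function of the $C_i$. The substitution $C_i\mapsto c^{h-i}C_i$ multiplies it by $c^{h-j}$.
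\end{lemma}

\begin{proof}
The series $y(t)$ are the roots of
\[
\tilde\delta(t,y)=t^{rh}\delta(1/t,y/t)=\det\sum_{i=0}^ht^{h-i}C_i\,(M(y))_i .
\]
This polynomial has degree $rh$ in $y$, with leading coefficient $\det C_h\,(\det B)^h$. Moreover, $\tilde\delta(0,y)=\det C_h\prod_{j<h}\chi(y,j)$. This proves (i).

If $M$ is separated, the roots of $\tilde\delta(0,y)$ are simple. Hence each $y(t)$ is a power series, and $y(t)-y_0$ has the same lowest term as $-\tilde\delta(t,y_0)/\tilde\delta_y(0,y_0)$. The number $j$ is a simple eigenvalue of $M(y_0)$. Let $\xi$ be a corresponding eigenvector and $V$ the complementary invariant subspace. Then
\[
\sum_{i=0}^ht^{h-i}C_i\,(M(y_0))_i\,\xi=j!\,t^{h-j}C_j\xi+O(t^{h-j+1}).
\]
No other eigenvalue lies in $\N$, so $(M(y_0))_h$ is invertible on $V$. For general $C_j$ and $C_h$ we have $C_j\xi\notin C_hV$. Therefore $\tilde\delta(t,y_0)$ has order exactly $h-j$. Finally, the substitution in (ii) replaces $\tilde\delta(t,y)$ by $\tilde\delta(ct,y)$.
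\end{proof}

\begin{proposition}\label{points}
For general $w_0,\dots,w_r\in W_h$, the equations $w_i(u,v)X=0$ $(0\le i\le r)$ have exactly
\begin{equation}\label{sigma}
\sigma_M(h)=\binom{r+1}{2}h^2-r\binom{h+1}{2}-\sum_{(y_0,j,j')}(h-j')_+
\end{equation}
solutions $(u,v,[X])\in\A^2\times\PP^{r-1}$. The sum is over the triples such that $j<j'$ and both $(y_0,j)$ and $(y_0,j')$ are special. In particular, $\sigma_M$ is a polynomial if $M$ is separated.
\end{proposition}

\begin{proof}
Let $(t:u:v)$ be coordinates on $\PP^2$, with $t=0$ the line at infinity. We regard $W_h$ as the space of sections of $\mathcal O(h)^r$ spanned by the rows of the matrices $t^{h-i}P_i$. These sections generate $\mathcal O(h)^r$ wherever $t\ne0$ or $\det P_h\ne0$. Since $B$ is invertible, the only remaining points are the points $(0:1:y_0)$ such that $(y_0,j)$ is special for some $j<h$.

Near such a point put $u=1$, and use $t$ and $\eta=v-y_0$ as local coordinates. By admissibility, each of these integers $j$ extends to a simple analytic eigenvalue $\lambda_j=j+c_j\eta+\cdots$ of $M(y_0+\eta)$, with $c_j\neq0$. The spectral projections split the module of analytic row vectors into the eigenlines of the $\lambda_j$ and a summand on which $(M)_h$ is invertible. The submodule generated by $W_h$ is the sum of the images of the operators of right multiplication by $t^{h-i}(M)_i$. Hence it is compatible with the splitting. It contains the last summand, and on the eigenline of $\lambda_j$ it is given by the ideal
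\[
I_{y_0,j}=\bigl(t^{h-i}(\lambda_j)_i:\ 0\le i\le h\bigr)=(\eta,\,t^{h-j}).
\]
Indeed, $(\lambda_j)_i$ is a unit for $i\le j$, and is a unit times $\eta$ for $i>j$.

Let $\pi:Y\to\PP^2$ be a composition of point blow-ups over these points such that every ideal becomes invertible: $I_{y_0,j}\mathcal O_Y=\mathcal O_Y(-E_{y_0,j})$. By the local description, the subsheaf $\mathcal E\subseteq\pi^*\mathcal O(h)^r$ generated by $W_h$ is locally free, and the quotient is $\bigoplus\mathcal O_{E_{y_0,j}}$. If $H$ is the pullback of a line, then
\[
c(\mathcal E)=(1+hH)^r\prod_{(y_0,j)}(1-E_{y_0,j}).
\]
The equations $wX=0$, $w\in W_h$, form a base point free system of tautological divisors on the bundle of one-dimensional quotients of $\mathcal E$. By Bertini's theorem, $r+1$ general members meet transversally, and only over $\A^2$. So the number of solutions is the Segre number \citep[Sects.~3.1, 3.2]{Fu98}, namely the degree two part of
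\[
c(\mathcal E^\vee)^{-1}=(1-hH)^{-r}\prod_{(y_0,j)}(1+E_{y_0,j})^{-1}.
\]
We have $H\cdot E_{y_0,j}=0$, and divisors over different points are disjoint. For $j\le j'$, the number $-E_{y_0,j}\cdot E_{y_0,j'}$ is the local intersection multiplicity of the curves $\eta=ct^{h-j}$ and $\eta=c't^{h-j'}$ with general $c,c'$. It equals $h-j'$. Thus the squares $E_{y_0,j}^2$ contribute $-r\sum_{j<h}(h-j)$, and the products of distinct divisors contribute the last term of \eqref{sigma}.
\end{proof}

\section{Degree sequences. The main theorem}

Let $m\ge1$ and $\Lambda=\{0,\dots,m\}$. For $l\in\Lambda$, let $M_l=A_l+yB_l$ be an admissible pencil of size $r_l$, and let $X_l$ be a column of $r_l$ unknowns. We allow $r_0=0$, which means that $M_0$ and $X_0$ are absent; the other sizes are positive. Let $u,v_1,\dots,v_m$ be further unknowns, and put $v_0=-(v_1+\dots+v_m)$. We consider the homogeneous quadratic system
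\begin{equation}\label{system}
u'=-u^2,\qquad v_i'=-uv_i\quad(1\le i\le m),\qquad X_l'=(uA_l+v_lB_l)X_l\quad(l\in\Lambda).
\end{equation}
A \emph{resonance} is a family $(y_l,j_l)_{l\in\Lambda}$ such that $(y_l,j_l)$ is special for $M_l$ and $\sum_ly_l=0$. We write $a_l=r_lh$ and $\sigma_l=\sigma_{M_l}(h)$. If $r_0=0$, then $a_0=\sigma_0=0$ and there are no resonances.

\begin{theorem}\label{formula}
Suppose that either $r_0=0$ or all the pencils are separated. Then for every $h\ge1$ the degree sequence of \eqref{system} is given by
\begin{align*}
d(h)={}&\sum_{S\subsetneq\Lambda}\Bigl[\bigl((m+1-|S|)h+1\bigr)\prod_{l\in S}a_l+\sum_{l\in S}\sigma_l\prod_{i\in S\setminus\{l\}}a_i\Bigr]\\
&+\prod_{l\in\Lambda}a_l-\sum_{\text{\rm resonances}}\bigl(h-\max_lj_l\bigr)_+ .
\end{align*}
\end{theorem}

\begin{proof}
Let $P_{l,i}$ and $W_{l,h}$ be the objects of Section~3 for the pencil $M_l$, in the variables $u,v_l$. The derivation $D$ multiplies a form of degree $i$ in $u,v_1,\dots,v_m$ by $-iu$. By induction, $D^iX_l=P_{l,i}X_l$. Similarly, $1$ and the derivatives of $u,v_1,\dots,v_m$ of order at most $h$ span the space
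\[
\mathcal B=\Bigl\{\beta(u)+\sum_{i=1}^mv_i\beta_i(u):\ \deg\beta\le h+1,\ \deg\beta_i\le h\Bigr\}.
\]
This space is invariant under linear changes of $v_1,\dots,v_m$.

The spaces $\mathcal B$ and $W_{l,h}X_l$ are base point free linear systems on $U=\A^{m+1}\times\prod_l\PP^{r_l-1}$, where an absent block is omitted. They embed $U$ in a product of projective spaces; let $Z$ be the closure of the image. The columns $X_l$ can be rescaled independently. Hence the affine cone over the projective closure of $\mathcal X_h$ is the multicone over $Z$. By Lemma~\ref{multi}, $d(h)$ is the sum of the multidegrees of $Z$.

Each multidegree counts the solutions of $k$ general equations from $\mathcal B$ and $r_l-1+k_l$ general equations from each $W_{l,h}X_l$, where $k+\sum_lk_l=m+1$. (We put $k_0=0$ if $r_0=0$.) By Bertini's theorem, the solution scheme is finite, reduced and contained in $U$.

If some $k_l<0$, any solution would lie in a positive-dimensional linear space of solutions, so there are none. If some $k_l\ge3$, the equations of that block have no solutions in $\A^2\times\PP^{r_l-1}$. In the remaining cases, finiteness shows that the matrix of each block has rank exactly $r_l-1$ at every solution. Near a solution, the equations of the block therefore determine $[X_l]$ and reduce to the vanishing of the $r_l\times r_l$ minors. Thus the multidegree is the length of the subscheme of $\A^{m+1}$ defined by the $k$ equations from $\mathcal B$ and the conditions
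\[
\delta_l(u,v_l)=0\quad\text{if }k_l=1,\qquad (u,v_l)\in\Gamma_l\quad\text{if }k_l=2 .
\]
Here $\delta_l$ is as in Lemma~\ref{curve}, and $\Gamma_l$ is a reduced set of $\sigma_l$ points by Proposition~\ref{points}.

Let $S=\{l:k_l>0\}$. If $S\ne\Lambda$, the forms $v_l$ $(l\in S)$ are linearly independent. We complete them to a coordinate system on $\A^m$ by $m-|S|$ other forms, which we call the free coordinates.

\smallskip
\emph{Case 1: some $k_l$ equals $2$.} By Bertini's theorem, a general $\Gamma_i$ avoids any prescribed finite set of values of $u$. So the count is zero if $k_i=2$ for a second index $i$. Otherwise $k=m-|S|$. Fix a point of $\Gamma_l$, and hence a value of $u$. For $i\in S\setminus\{l\}$, the equation $\delta_i=0$ has $a_i$ roots counted with multiplicity. The equations from $\mathcal B$ become general affine linear equations, and they determine the free coordinates. The count is $\sigma_l\prod_{i\in S\setminus\{l\}}a_i$.

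\smallskip
\emph{Case 2: all $k_l\le1$ and $S\ne\Lambda$.} Now $k=m+1-|S|\ge1$, and the $k$ equations from $\mathcal B$ are affine linear in the $k-1$ free coordinates. The coefficients of these coordinates form a $k\times(k-1)$ matrix of general polynomials in $u$ of degree $h$. This matrix has rank $k-1$ for every $u\in\C$, because a drop of rank is a condition of codimension two. So the free coordinates can be eliminated. What remains is the single equation $g=0$, where $g\in\C[u,v_l:l\in S]$ is the determinant of the augmented matrix.

The polynomial $g$ has degree $kh+1$. Its leading form is $u^{kh}$ times a general linear form in $u$ and the $v_l$. By Lemma~\ref{curve}(i), the roots of the $\delta_l$ are $uy_l(t)$, with $y_l(0)$ in a fixed finite set. Hence $\deg_ug=kh+1$ at every tuple of roots. By Lemma~\ref{norm}, the count is $(kh+1)\prod_{l\in S}a_l$.

\smallskip
\emph{Case 3: $S=\Lambda$.} Then $k=0$ and all $k_l=1$. This case occurs only if $r_0>0$, so the pencils are separated. We treat $v_0,\dots,v_m$ as independent variables and apply Lemma~\ref{norm} to $g=v_0+\dots+v_m$. By Lemma~\ref{curve}(ii), the tuples of roots correspond to the families of special pairs $(y_l,j_l)$ with all $j_l<h$. At such a tuple,
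\[
g=u\sum_{l\in\Lambda}\bigl(y_l+\gamma_lt^{h-j_l}+O(t^{h-j_l+1})\bigr).
\]
If $\sum y_l\neq0$, then $\deg_ug=1$. If the family is a resonance, then $\deg_ug=1-(h-\max_lj_l)$, provided that the $\gamma_l$ with maximal $j_l$ have a nonzero sum. This holds for general equations, since the $\gamma_l$ can be rescaled independently and there are finitely many families. The count is the second line of the formula.

\smallskip
Adding the three cases completes the proof.
\end{proof}

We can now answer Pogudin's question.

\begin{theorem}\label{main}
The degree sequence of the system \eqref{four} is
\[
d(h)=4h^2+3h+1-\sum_{k\ge2}(h+1-k^2)_+=4h^2-\tfrac23h^{3/2}+O(h).
\]
It is not P-recursive. In particular, it is not eventually quasi-polynomial.
\end{theorem}

\begin{proof}
The system has the form \eqref{system} with $m=1$, $r_0=0$, $r_1=2$ and
\[
M_1(y)=\begin{pmatrix}y-1&1\\ y&y\end{pmatrix}.
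\]
With $z=\lambda+1$ we have $\chi=(y-z)^2-z$. So the special pairs are $(s^2+s,\,s^2-1)$, where $s$ is a real number whose square is a positive integer. At such a pair the partial derivatives of $\chi$ are $2s$ and $-(2s+1)$, and both are nonzero. The coefficient of $y$ in $M_1$ is invertible, so the pencil is admissible.

Two different numbers $s,s'$ give the same first coordinate exactly when $s'=-1-s$. In that case $2s+1=s'^2-s^2$ is an integer. Then $s$ is rational, and hence an integer. Therefore $\{s,s'\}=\{k-1,-k\}$ for an integer $k\ge2$, and the larger second coordinate is $j'=k^2-1$. Proposition~\ref{points} gives
\[
\sigma_1=2h^2-h-\sum_{k\ge2}(h+1-k^2)_+ .
\]
By Theorem~\ref{formula}, $d(h)=(2h+1)+2h(h+1)+\sigma_1$ for $h\ge1$, and clearly $d(0)=1$. This proves the exact formula, and the asymptotic one follows by summation. For $h\ge2$, the difference $d(h)-2d(h-1)+d(h-2)$ equals $7$ if $h$ is a square and $8$ otherwise. It remains to apply Lemma~\ref{gaps}.
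\end{proof}

\noindent{\bf Remark.} Adjoining constant unknowns gives a quadratic counterexample in every dimension $n\ge4$. The degree two cannot be lowered, since $d(h)=1$ for an affine linear system.

\begin{corollary}
Let $\mathfrak p$ be the differential ideal of \eqref{four}. Let $H(h,e)$ be the dimension, modulo $\mathfrak p$, of the space of differential polynomials of order at most $h$ and degree at most $e$. Then no quasi-polynomial in two variables agrees with $H(h,e)$ for all large $h$ and $e$.
\end{corollary}

\begin{proof}
For fixed $h$ we have $H(h,e)=d(h)e^4/24+O(e^3)$. Comparing coefficients of $e^4$ on a residue class of $e$ would show that $d$ is eventually quasi-polynomial.
\end{proof}

The squares in Theorem~\ref{main} can be replaced by much more general arithmetic data.

\begin{definition}
A Diophantine system in Skolem form is a finite system $\mathcal D$ in unknowns $z_1,\dots,z_k$, each of whose equations is either linear with integer coefficients (a constant term is allowed) or of the form $z_a=z_b^2$. We denote by $\operatorname{Sol}(\mathcal D)$ the set of its solutions in positive integers, and we put $\|z\|=\max_iz_i$.
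\end{definition}

\begin{theorem}\label{dioph}
From a system $\mathcal D$ in Skolem form one can compute a prime $p$, a polynomial $q\in\Q[h]$, and a homogeneous quadratic differential system with integer coefficients whose degree sequence is
\begin{equation}\label{count}
d(h)=q(h)-p\sum_{z\in\operatorname{Sol}(\mathcal D)}(h+1-\|z\|)_+\qquad(h\ge1).
\end{equation}
The number of unknowns of the differential system depends only on the number of unknowns of $\mathcal D$ and the numbers of its equations of each kind.
\end{theorem}

\begin{proof}
We first replace $\mathcal D$ by a single equation over a number field. For every unknown, adjoin a copy of it together with the equation saying that the two are equal. Now there are at least two unknowns, and each occurs in a linear equation. For every equation $z_a=z_b^2$, introduce a new positive integer unknown $z_l$ and a real number $s_l$ with $s_l^2=z_l$. Replace that equation by the two consecutive equations $z_l-z_a=0$ and $s_l-z_b=0$.

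After renumbering, the integer unknowns are $z_0,\dots,z_m$. Let $J$ be the set of indices $l$ for which $s_l$ was introduced. We have obtained linear equations $F_1=\dots=F_\nu=0$ with integer coefficients in the $z_l$ and $s_l$. Their solutions correspond bijectively to $\operatorname{Sol}(\mathcal D)$, and the correspondence preserves $\|z\|$.

Let $p$ be the least odd prime greater than $\nu$, and let $\theta=2^{1/p}$. Let $K$ be the field generated by the square roots of all positive integers. Every number field contained in $K$ has degree a power of $2$. Hence every complex $p$th root $\vartheta$ of $2$ has degree $p$ over $K$. The $F_i$ take values in $K$, so
\begin{equation}\label{single}
\sum_{i=1}^{\nu}\vartheta^iF_i=0\iff F_1=\dots=F_\nu=0 .
\end{equation}
Collecting terms, we write $\sum_i\theta^iF_i=\sum_{l=0}^m\varphi_l$, where
\[
\varphi_l=c_l+\omega_lz_l\quad(l\notin J),\qquad \varphi_l=c_l+\omega_l(z_l+\theta s_l)\quad(l\in J),
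\]
with $c_l,\omega_l\in\Z[\theta]$ and $\omega_l\ne0$.

Next we construct pencils over $\Q(\theta)$. Put $L=4m$, $b_0=-m$ and $b_1=\dots=b_m=1$. Define
\[
w_l=\frac{y-b_l\theta-Lc_l}{L\omega_l},\qquad
N_l(y)=\begin{cases}(w_l-1),&l\notin J,\\[4pt]
\begin{pmatrix}w_l-1&1\\ \theta^2w_l&w_l+\theta^2-1\end{pmatrix},&l\in J.\end{cases}
\]
In both cases the coefficient of $y$ is invertible. With $z=\lambda+1$, the characteristic polynomials are $w_l-z$ and $(w_l-z)^2-\theta^2z$, respectively. Let $\tau:\Q(\theta)\to\C$ be an embedding, and let a superscript $\tau$ denote its action on coefficients. The special pairs of $N_l^\tau$ are
\begin{equation}\label{special}
\bigl(L\varphi_l^\tau+b_l\tau(\theta),\ z_l-1\bigr),
\end{equation}
where $z_l$ is a positive integer and, for $l\in J$, $s_l=\pm\sqrt{z_l}$.

Each $N_l^\tau$ is admissible and separated. This is clear for $l\notin J$. For $l\in J$, the derivatives of the characteristic polynomial with respect to $w_l$ and $z$ at a special pair are $2\tau(\theta)s_l$ and $-\tau(\theta)(2s_l+\tau(\theta))$. They are nonzero because $s_l\ne0$ and $\tau(\theta)\notin K$. Since $\tau(\theta)\notin K$, the number $z_l+\tau(\theta)s_l$ also determines $z_l$ and $s_l$.

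We now pass to rational coefficients. In $N_l$, replace every element of $\Q(\theta)$ by the $p\times p$ rational matrix of multiplication by it in a fixed basis. The resulting pencil $M_l$ is similar over $\C$ to $\bigoplus_\tau N_l^\tau$. We use the following observation, which is proved by taking the norm of $\alpha/L$.

\smallskip
$(*)$ If $\alpha/L$ is an algebraic integer and all conjugates of $\alpha$ have absolute value less than $L$, then $\alpha=0$.
\smallskip

The values of the $\varphi_l^\tau$ are algebraic integers, and $2m\theta<L$. Suppose that special pairs of $N_l^\tau$ and $N_l^{\tau'}$ have the same first coordinate. By \eqref{special}, observation $(*)$ applies to $\alpha=b_l(\tau(\theta)-\tau'(\theta))$, so $\tau=\tau'$. It follows that $M_l$ is admissible and separated, and that each of its special pairs comes from a unique embedding.

Consider a resonance of $M_0,\dots,M_m$, and let $\tau_0,\dots,\tau_m$ be the corresponding embeddings. Observation $(*)$ applies to $\alpha=\sum_lb_l\tau_l(\theta)$ and gives
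\[
m\,\tau_0(\theta)=\tau_1(\theta)+\dots+\tau_m(\theta).
\]
All the numbers $\tau_l(\theta)$ have the same absolute value. By the case of equality in the triangle inequality, all $\tau_l$ equal one embedding $\tau$. Since $\sum b_l=0$, the resonance condition then reads $\sum_l\varphi_l^\tau=0$. By \eqref{single}, this means $F_1=\dots=F_\nu=0$. Conversely, every solution of these equations, together with any $\tau$, gives a resonance.

Thus each $z\in\operatorname{Sol}(\mathcal D)$ accounts for exactly $p$ resonances, each with $\max_lj_l=\|z\|-1$. All $\sigma_l$ are polynomials in $h$ by Proposition~\ref{points}. So Theorem~\ref{formula} gives \eqref{count}. Multiplying the right-hand sides of \eqref{system} by a common denominator makes the coefficients integers without changing $d$.
\end{proof}

\begin{corollary}\label{undec}
There is an integer $n$ with the following property. No algorithm decides, given a homogeneous quadratic system with integer coefficients in $n$ unknowns, whether its degree sequence is eventually quasi-polynomial. The same holds for the properties of being eventually polynomial and of being P-recursive.
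\end{corollary}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \citep{Ma93}, there is $P\in\Z[z_1,\dots,z_k]$ such that one cannot decide, given $a\ge1$, whether $P$ has a zero in positive integers with $z_1=a$.

Introducing new unknowns for monomials, we express $P=0$ by one linear equation and some equations $z_c=z_iz_j$. Each of the latter can be written as $(z_i+z_j)^2=z_i^2+z_j^2+2z_c$, which takes Skolem form with four more unknowns. We add the equation $z_1=a$. Finally, we add unknowns $e,w,w'$ and the equations
\[
w=e+(\text{the sum of all previous unknowns}),\qquad w'=w^2 .
\]
Let $\mathcal D_a$ be the resulting system, and apply Theorem~\ref{dioph} to it. The number of unknowns of the differential system does not depend on $a$.

If $P$ has no zero with $z_1=a$, then $d(h)=q(h)$ for all $h\ge1$. Otherwise, since $e$ is arbitrary, the values $\|z\|=w'$ on $\operatorname{Sol}(\mathcal D_a)$ form an infinite set of squares. The second backward difference of the sum in \eqref{count} is the number of solutions with $\|z\|=h$. By Lemma~\ref{gaps}, $d$ is not P-recursive. So each of the three properties holds exactly when $P$ has no zero with $z_1=a$.
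\end{proof}

\begin{example}
{\em Let $\mathcal D$ be the system $z_3=z_1^2$, $z_4=z_2^2$, $z_5=z_3+z_4$. Its solutions with $\|z\|\le i$ correspond to the lattice points with positive coordinates in the disc of radius $\sqrt i$. Their number is $\pi i/4+O(\sqrt i)$. Summing over $i\le h$, we obtain a quadratic system with integer coefficients for which
\[
d(h)=q(h)-\frac{p\pi}{8}h^2+O(h^{3/2}),\qquad q\in\Q[h].
\]
So the asymptotic expansion of a degree sequence can have a transcendental coefficient. For this system, finding the true order of the error term in $d(h)-d(h-1)$ is the Gauss circle problem.}
\end{example}

We close with the cases that our results do not cover. For a single equation of degree $e\ge1$ one has $d(h)=(e-1)h+1$. The construction above uses the unknown $u$, at least one parameter $v/u$, and at least two exponents, so it requires four unknowns. Whether the degree sequence is eventually quasi-polynomial for all systems in two or three unknowns remains open.

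\end{document}
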